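\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\prim}{prim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Primitive elements without deformation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kottwitz and Wake showed that the primitive elements of a truncated
$p$-divisible group form a finite locally free scheme, and that on an elliptic
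curve they are the points of exact order $p^r$ of Drinfeld and Katz--Mazur. We
give a short proof of both statements over any base. It uses neither Raynaud's
theory of Haar measures nor the Katz--Mazur flatness theorem for
$\Gamma_1(p^r)$, which we obtain as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the main result of Kottwitz and
Wake \cite{KW}. That result has two halves: the scheme of \emph{primitive}
elements in a truncated $p$-divisible group is flat over the base, and for
elliptic curves it agrees with the scheme of points of \emph{exact order $N$}
of \cite{D,KM}. We get the first half by translating a point to the origin, and
the second from Nakayama's lemma and two binomial coefficients.

\subsection{The problem of comparing the two notions}\label{sub.Problem}

Throughout, $p$ is a prime and $N=p^r$ with $r\ge 1$. Let $S$ be a scheme. Three
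closed subschemes are involved.
\begin{itemize}
\item Let $G$ be a finite locally free commutative group scheme over $S$, of
rank $|G|$. Its \emph{non-null} subscheme $G^\times$ is defined by the
annihilator of the augmentation ideal.
\item Let $\cG$ be a $p$-divisible group of height $h$ over $S$. The
\emph{primitive} subscheme $\cG[N]^{\prim}\subset \cG[N]$ is the inverse image
of $\cG[p]^\times$ under multiplication by $N/p$.
\item Let $E$ be an elliptic curve over $S$, and write $E_m$ for its
$m$-torsion. A point $P$ of $E_N$ has \emph{exact order $N$} if the Cartier
divisor
\[
D_P=\sum_{a\in \Z/N\Z}[aP]
\]
is a subgroup scheme. Such points form a closed subscheme
$E_N^\sharp\subset E_N$.
\end{itemize}
The following statement collects the main results of \cite[\S\S3--4]{KW}.

\begin{theorem}[Kottwitz--Wake]\label{thm.Main}
Let $S$ be any scheme, and let $G$, $\cG$ and $E$ be as above.
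\begin{enumerate}
\item $G^\times$ is finite locally free of rank $|G|-1$ over $S$, and its
formation commutes with arbitrary base change.
\item $\cG[N]^{\prim}$ is finite locally free of rank $(p^h-1)p^{h(r-1)}$ over
$S$, and its formation commutes with arbitrary base change.
\item $E_N^{\prim}=E_N^\sharp$ as closed subschemes of $E_N$.
\end{enumerate}
\end{theorem}

Part (3) is easy once $p$ is inverted. The difficulty is that, even for $S$ flat
over $\Z$, nothing in the definition of $E_N^\sharp$ visibly prevents its
coordinate ring from having $p$-torsion.

\subsection{Previous results}

The proof in \cite{KW} rests on two theorems. Part (1) is read off from
Raynaud's results on invariant measures \cite[p.~277]{R}. In the language of
Hopf algebras, the corresponding results on integrals are due to
Larson--Sweedler \cite{LS} over a field and to Pareigis \cite{P} over a ring,
and come from the structure theorem for Hopf modules.

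For part (3), the $p$-torsion is excluded by quoting the flatness of
$E_N^\sharp$ from the First Main Theorem of Katz and Mazur
\cite[Thm.~5.1.1]{KM}; one then descends from a presentation of the moduli stack
of elliptic curves. Most of the work lies in the quoted theorem. Katz and Mazur
use the Serre--Tate theorem and a homogeneity principle to reduce it to the
universal deformation of a supersingular curve. There, following Drinfeld, they
show that the ring classifying level structures is regular, and flatness is
deduced from regularity.

Primitive elements have since been used by Guan \cite{G} to construct full level
structures, and they are one of the notions of generator mentioned by Pappas and
Rapoport \cite{PR}. We do not know of a proof of (3) in the literature other
than the one just described.

\subsection{Summary}

For (1), we show that the dual of the coordinate ring of $G$, viewed as a sheaf
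on $G$, is pulled back from $S$. We claim no novelty for this idea. It is the
familiar argument for the cotangent sheaf of a group scheme
\cite[\S4.2]{BLR}, and it is the geometric content of the Hopf module proof.
Working with the fiber at the origin, rather than with invariants, reduces it to
a few lines. Part (2) follows at once, as in \cite{KW}.

Our main contribution is the proof of (3). Over the universal Weierstrass ring,
the ideal of $E_N^\sharp$ is contained in the ideal of $E_N^{\prim}$, and the
latter is locally principal. By Nakayama's lemma, the two ideals agree at a
point as soon as they have the same \emph{non-zero} image in one quotient of the
local ring. At a point of order $M<N$ we use the quotient given by $E_M$, where
both ideals become $(p)$. Ordinary and supersingular points are treated alike.

Two ingredients of this argument have precedents in \cite{KM}. The calculation
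with binomial coefficients in Lemma \ref{lem.Order} is the one by which Katz and
Mazur show that the zero section can have exact order $p^r$ only when $p=0$
\cite[\S5.3]{KM}. They also compare closed subschemes by means of Nakayama's
lemma in their study of cyclic subgroups \cite[Ch.~6]{KM}. The analog of (3) for
roots of unity is in \cite[\S1.12]{KM}. We use none of these results. All that we
assume about elliptic curves is listed in subsection \ref{sub.Facts}.

\section{Review of elliptic curves}

In this section $E$ is an elliptic curve over a scheme $S$, and $m_E:E\to E$
denotes multiplication by an integer $m\geq 1$.

\subsection{Standard facts}\label{sub.Facts}

We will use the following; see \cite[\S2.2 and Thm.~2.3.1]{KM}.
\begin{itemize}
\item[(E1)] The kernel $E_m$ of $m_E$ is finite locally free over $S$.
\item[(E2)] Zariski locally on $S$, the curve $E$ is a base change of the
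universal Weierstrass curve over $\Z[a_1,a_2,a_3,a_4,a_6,\Delta^{-1}]$.
\item[(E3)] On a Weierstrass curve over a ring $R$, the function $t=-x/y$ is an
equation for the Cartier divisor $[0]$ near the zero section. It identifies the
completion along that section with $\Spf R[[t]]$, where addition is given by a
power series
\[
F(u,v)=u+v+(\text{terms of degree}\ge 2).
\]
In particular, $t\circ p_E\equiv pt \pmod{t^2}$.
\end{itemize}

\subsection{The scheme of points of exact order $N$}\label{sub.Closed}

We recall why having exact order $N$ is a closed condition
(cf.~\cite[Cor.~1.3.7]{KM}). Let $T$ be an $S$-scheme and $P\in E_N(T)$. The
divisor $D_P$ is finite locally free over $T$, contains the zero section, and is
stable under inversion. So it is a subgroup scheme exactly when the canonical
section of $\mathcal{O}(D_P)$ pulls back to zero under the addition map
$D_P\times_T D_P\to E\times_S T$. Pushing forward along the finite locally free
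map $D_P\times_T D_P\to T$ turns this pullback into a section of a vector bundle
on $T$, compatibly with base change. For the tautological point over $T=E_N$,
the zero scheme of that section is $E_N^\sharp$. By construction, forming
$E_N^\sharp$ commutes with base change.

\section{Non-null elements}

In this section we prove part (1) of Theorem \ref{thm.Main}. The question is
local on $S$, so we take $S=\Spec(k)$ and $G=\Spec(A)$. Let $I\subset A$ be the
augmentation ideal, so that $A=k\oplus I$, and let $J_G$ be the annihilator of
$I$. Thus $G^\times=\Spec(A/J_G)$.

\subsection{Translation to the origin}

Part (1) is an immediate consequence of the next lemma.

\begin{lemma}\label{lem.Line}
The $k$-module $J_G$ is a direct summand of $A$, locally free of rank $1$. For
every $k$-algebra $R$ we have $J_{G_R}=J_G\otimes_k R$ inside
$A_R=A\otimes_k R$.
\end{lemma}

\begin{proof}
Make $A'=\Hom_k(A,k)$ an $A$-module by the rule $(g\mu)(f)=\mu(gf)$, and put
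$L=A'/IA'$. An element $f\in A$ pairs to zero with $IA'$ if and only if $If=0$.
Hence the inclusion $J_G\hookrightarrow A$ is the $k$-dual of the surjection
$A'\twoheadrightarrow L$.

For a $k$-algebra $R$ and a point $x\in G(R)$, consider the $R$-module
\[
L_x=\Hom_R(A_R,R)\otimes_{A_R,x}R=A'\otimes_{A,x}R .
\]
The first expression shows that $L_x$ depends only on the $R$-scheme $G_R$ and
its section $x$. Translation by $x$ is an automorphism of this $R$-scheme taking
$0$ to $x$, so $L_x\simeq L_0=L\otimes_k R$. For $R=A$ and the tautological
point $x=\mathrm{id}_A$, this says that
\begin{equation}\label{eq.Translate}
A'\simeq L\otimes_k A .
\end{equation}

Since $k$ is a direct summand of $A$, the $k$-module $L$ is a direct summand of
$A'$, and so is finite projective. Comparing ranks in \eqref{eq.Translate}, we
find that $L$ has rank $1$. The surjection $A'\twoheadrightarrow L$ therefore
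splits, and dualizing gives the first assertion. The second holds because
forming $A'\twoheadrightarrow L$ commutes with base change, as does dualizing
finite projective modules.
\end{proof}

\subsection{Equations for non-nullity}

By Lemma \ref{lem.Line}, an element $f\in A$ generates $J_G$ as soon as $If=0$
and $f$ belongs to a $k$-basis of $A$. This gives back the explicit equations of
\cite[\S3]{KW}, which are not needed below.

\begin{example}
For a constant group, take for $f$ the characteristic function of the identity.
For $\mu_p=\Spec k[X]/(X^p-1)$, take $f=1+X+\dots+X^{p-1}$. For a Raynaud group
of rank $p^n$, with $A=k[x_i]/(x_i^p-\delta_ix_{i+1})$ and $i\in\Z/n\Z$, take
\[
f=(x_1\cdots x_n)^{p-1}-\delta_1\cdots\delta_n .
\]
Indeed, the monomials with all exponents less than $p$ form a basis, and
applying the $n$ relations in cyclic order shows that $x_if=0$. Oort--Tate groups
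are the case $n=1$.
\end{example}

\section{Primitive points and points of exact order $N$}

In this section we prove parts (2) and (3) of Theorem \ref{thm.Main}.

\subsection{Flatness of the scheme of primitive points}\label{sub.Flat}

Multiplication by $N/p$ makes $\cG[N]$ a torsor over $\cG[p]$ under $\cG[N/p]$.
Hence its base change $\cG[N]^{\prim}\to\cG[p]^\times$ is finite locally free of
rank $p^{h(r-1)}$. By part (1), $\cG[p]^\times$ is finite locally free of rank
$p^h-1$ over $S$, and its formation commutes with base change. Part (2) follows.

\subsection{Points of smaller order}

The next two lemmas describe what each of the two conditions imposes on a point
that is already killed by $N/p$.

\begin{lemma}\label{lem.Ideals}
Let $E$ be a Weierstrass curve over a ring $k$. Write $E_N=\Spec(B)$, and let
$\fa,\fb\subset B$ be the ideals of $E_{N/p}$ and $E_N^{\prim}$. Then $\fb$ is
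principal in each local ring of $B$, and
\[
\fa\fb=0,\qquad \fa+\fb=\fa+pB .
\]
\end{lemma}

\begin{proof}
Both ideals are extended from the corresponding ideals on $E_p$ along
$N/p:E_N\to E_p$, and the three assertions are preserved by extension of ideals.
So we may assume that $N=p$. Then $\fa$ is the augmentation ideal and $\fb$ is
its annihilator, whence $\fa\fb=0$.

We check the other two assertions in each local ring. Away from the zero section
we have $\fa=(1)$ and $\fb=0$. In the local ring of $E$ at a point of the zero
section, $t$ is a non-zero-divisor, and by (E3) the subscheme $E_p$ has the
equation
\[
t\circ p_E=t\psi,\qquad\text{with }\psi\equiv p \pmod t .
\]
The annihilator of $t$ modulo $t\psi$ is generated by $\psi$. So at such a point
$\fa=(t)$, $\fb=(\psi)$ and $\fa+\fb=(t,p)$.
\end{proof}

\begin{lemma}\label{lem.Order}
Let $E$ be a Weierstrass curve over a ring $R$, and let $M$ divide $N$. Suppose
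that $P\in E(R)$ is killed by $M$ and has order $M$, in the usual sense, in every
fiber.
\begin{enumerate}
\item If $M=N$, then $P$ has exact order $N$.
\item If $M<N$ and $P$ has exact order $N$, then $p=0$ in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=N/M$. The sections $aP$, for $a\in\Z/M\Z$, are pairwise disjoint, so
$D_P$ is the disjoint union of the divisors $n[aP]$. If $n=1$, the homomorphism
$a\mapsto aP$ identifies the constant group $\Z/N\Z$ with $D_P$. This proves (1).

Now suppose that $n>1$ and that $D_P$ is a subgroup scheme. Addition maps
$n[0]\times n[0]$ into $D_P$, and set-theoretically into the zero section. It
therefore factors through the open piece $n[0]=\Spec R[t]/(t^n)$ of $D_P$, which
means that
\[
F(u,v)^n=0\quad\text{in } R[u,v]/(u^n,v^n).
\]
The homogeneous part of degree $n$ of the left side is $(u+v)^n$. Hence
$\binom nj=0$ in $R$ for $0<j<n$. In particular, $R$ is killed by
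\[
\binom n1=n\qquad\text{and}\qquad \binom{n}{n/p}=p\binom{n-1}{n/p-1}.
\]
Here $n$ is a power of $p$, and $\binom{n-1}{n/p-1}$ is prime to $p$ because
$(1-X)^{n-1}=1+X+\dots+X^{n-1}$ in $\F_p[X]$. So the two integers have greatest
common divisor $p$, and (2) follows.
\end{proof}

\subsection{Comparison of the two subschemes}

We now show that $E_N^{\prim}=E_N^\sharp$.

\medskip

{\bf Step 1} We reduce to the universal Weierstrass curve. Equality of closed
subschemes can be checked Zariski locally on $S$, and forming either subscheme
commutes with base change (subsections \ref{sub.Closed} and \ref{sub.Flat}). By
(E2) we may therefore take $E$ to be the universal Weierstrass curve, whose base
ring is flat over $\Z$.

Keep the notation $B$, $\fa$, $\fb$ of Lemma \ref{lem.Ideals}. Let
$\fc\subset B$ be the ideal of $E_N^\sharp$, and let $P\in E_N(B)$ be the
tautological point. We must prove that $\fc=\fb$.

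\medskip

{\bf Step 2} We show that $\fc\subset\fb$. Since $p\in\fa+\fb$, the ideal $\fa$
generates the unit ideal of $(B/\fb)[1/p]$. So over this ring $P$ has order $N$
in every fiber, and Lemma \ref{lem.Order}(1) shows that $\fc$ maps to zero in
$(B/\fb)[1/p]$. But $B/\fb$ is flat over $\Z$ by subsection \ref{sub.Flat}, so it
injects into $(B/\fb)[1/p]$. Hence $\fc\subset\fb$.

\medskip

{\bf Step 3} We show that $\fc B_\fm=\fb B_\fm$ for each maximal ideal $\fm$ of
$B$. Let $M$ be the order of $P$ in the group $E(B/\fm)$. If $M=N$, then
$\fa B_\fm=B_\fm$. Since $\fa\fb=0$, we get $\fb B_\fm=0$, and Step 2 finishes
this case.

Suppose that $M<N$. Then $\fm$ is a point of $E_M\subset E_{N/p}$. Let $R$ be the
local ring of $E_M$ at that point. It is a quotient of $B_\fm$ in which $\fa$
vanishes, so Lemma \ref{lem.Ideals} gives
\[
\fb R=pR .
\]
Over $R$ the point $P$ is killed by $M$. It has order $M$ in every fiber, because
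for $0<a<M$ the locus $aP=0$ is closed in $\Spec(R)$ and misses the closed
point. Applying Lemma \ref{lem.Order}(2) over $R/\fc R$, we obtain
\[
p\in\fc R .
\]
If $\fc B_\fm$ were strictly smaller than the principal ideal $\fb B_\fm$, it
would lie in $\fm\fb B_\fm$. The two displayed formulas would then give
$p\in p\fm R$, and so $p=0$ in the local ring $R$. This is impossible, since $R$
is non-zero and, by (E1), flat over $\Z$. The proof of Theorem \ref{thm.Main} is
complete. \qed

\begin{remark}
Parts (2) and (3) together show that $E_N^\sharp$ is finite locally free of rank
$(p^2-1)p^{2(r-1)}$ over $S$ for every elliptic curve $E/S$. So the flatness
assertion of \cite[Thm.~5.1.1]{KM} for $\Gamma_1(p^r)$, which is an input in
\cite{KW}, is a corollary here. We have not reproved the regularity assertion of
that theorem, which Theorem \ref{thm.Main} does not require.
\end{remark}

\end{document}
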